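\documentclass{amsart}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\widehat{\mathcal{O}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Planar maps with boundaries and prescribed girth]{Planar maps with boundaries:\\ arbitrary face degrees and prescribed girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bernardi and Fusy encoded by trees the planar maps with boundaries that have internal girth $d$ and internal faces of degree $d$, $d+1$ or $d+2$. We extend their bijections to all face degrees, and obtain the generating function for every length of the root boundary.

We then turn to the usual girth. For every $d$, every list of boundary lengths and every bound on the face degrees, the generating function of maps of girth at least $d$ is a computable rational function of the tree series for maps without boundaries. For loopless maps and for simple maps, we give an algebraic solution valid for all numbers of boundaries at once.
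\end{abstract}

\maketitle

\section{Introduction}
A \emph{map with boundaries} is a planar map in which some faces, the \emph{boundary faces}, are bounded by pairwise vertex-disjoint simple cycles, the \emph{boundaries}. The other faces are \emph{internal}, and so are the vertices and edges lying on no boundary.

Krikun~\cite{Kri} counted triangulations with boundaries. Bernardi and Fusy~\cite{BF} proved his formula bijectively and found its analogue for quadrangulations. Both results are cases of their general theorem, which deals with maps of \emph{internal girth} $d$ whose internal faces have degrees in $\{d,d+1,d+2\}$. The internal girth, recalled in Section~\ref{sec:master}, depends on a marked boundary. It is at least the girth, but it may miss a short cycle that touches a boundary it encloses. In \cite[Section~8]{BF}, the stated ideal is to control the usual girth and all the face degrees, and further progress by the method of that paper is considered unlikely.

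Our first result removes the restriction on the degrees. Fix $d\geq1$. For $a\geq d$, let $F_a$ count the maps having a marked boundary of length $a$, a marked corner in this boundary face, and internal girth at least $d$. The variable $x_i$ marks internal faces of degree $i$, the variable $z_0$ marks internal vertices, and $z_k$ marks the other boundaries of length $k\geq1$. Define power series $W_j$, for $j\in\mathbb Z$, by
\begin{equation}\label{eq:XY}
X=u+\sum_{j\leq0}W_ju^{j+1},\qquad Y=u-\sum_{j\geq1}W_ju^{j+1},
\end{equation}
\begin{equation}\label{eq:W}
W_j=[u^{j+1}]\sum_{i\geq d}x_iX^{i-1}\quad(j\geq d-2),\qquad
W_j=[u^{j+1}]\sum_{k\geq0}z_kY^{-k-1}\quad(j<d-2).
\end{equation}
This system has a unique solution, with $X,Y\in\mathbb Q[u,u^{-1}][[x,z]]$. It is a finite polynomial system when degrees and lengths are bounded.

\begin{theo}\label{thm:internal}
For every $d\geq1$, the series $F_a$ are given by
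\begin{equation}\label{eq:main}
X=Y+\sum_{k\geq0}z_kY^{-k-1}+\sum_{a\geq d}F_a\,Y^{a-1}.
\end{equation}
\end{theo}

Theorem~\ref{thm:internal} comes from bijections with trees (Theorem~\ref{thm:bij} and Lemma~\ref{lem:cut}). They also lift a second hypothesis of~\cite{BF}, namely that the marked boundary or some internal face has degree exactly~$d$.

Our other two results concern the usual girth, that is, the length of a shortest cycle. A map is \emph{multi-rooted} if its boundary faces are numbered and each has a marked corner.

\begin{theo}\label{thm:girth}
Let $D\geq d\geq1$. In \eqref{eq:W}, set $z_k=0$ for $k\geq1$ and $x_i=0$ for $i>D$, and let
\[K=\mathbb Q(z_0,x_d,\ldots,x_D,W_{-1},\ldots,W_{D-2}).\]
For all $r\geq1$ and $a_1,\ldots,a_r\geq d$, the generating function of multi-rooted maps of girth at least $d$, with boundaries of lengths $a_1,\ldots,a_r$ and internal faces of degree at most $D$, belongs to $K$. It can be computed by a finite procedure. In particular it is algebraic, of degree bounded independently of the boundaries.
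\end{theo}

\begin{theo}\label{thm:simple}
Let $d\in\{2,3\}$ and $D\geq a\geq d$. Consider the maps of girth at least $d$, with all faces of degree at most $D$, a rooted boundary of length $a$, and any number of other boundaries. Their generating function in $z_0,x_d,\ldots,x_D,z_d,\ldots,z_D$ is algebraic. It is determined by the explicit equations \eqref{eq:five}--\eqref{eq:values}.
\end{theo}

For instance, $[x_5^2z_3]F_3=6$ when $d=3$. Three of these six maps have a double edge, and Theorem~\ref{thm:simple} counts only the other three. We do not obtain a bijection for the usual girth. For $d\geq4$, we also do not know whether the sum over all numbers of boundaries is algebraic.

Let us compare these results with earlier work. Without boundaries, girth and face degrees are controlled in~\cite{BFgirth}, and by other methods in~\cite{BG}. Without a girth constraint ($d=1$), maps with boundaries are the \emph{fully simple maps} of~\cite{BGF}. Their generating functions are known for all degrees through topological recursion~\cite{BCG,BDKS}, and \eqref{eq:W} is then a form of the spectral curve used in~\cite{BCG}. So for $d=1$ our contribution is the bijection, not the series.

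We use the master bijection of~\cite{BFangul,BF} unchanged, and prove that the required orientations exist once their weights are allowed to be unbounded. These orientations are close to those of the charged hypermaps of~\cite{BFhyper}. We construct them directly, from the classical duality between planar flows and shortest paths~\cite{KNK}. For the usual girth, we extend the substitution method of Bouttier and Guitter~\cite{BG} to faces that remember which of their vertices are occupied by a boundary.

Section~\ref{sec:master} contains the definitions. Section~\ref{sec:bij} gives the bijections, and Section~\ref{sec:count} derives Theorem~\ref{thm:internal}. Theorems~\ref{thm:girth} and~\ref{thm:simple} are proved in Sections~\ref{sec:girth} and~\ref{sec:simple}. The canonical orientations are constructed in Section~\ref{sec:proofs}, and Section~\ref{sec:conclusion} lists what remains open.

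\section{Regions, orientations and the master bijection}\label{sec:master}

\subsection{Regions and girth parameters}
Maps are connected and drawn on the oriented sphere; loops and multiple edges are allowed. Let $M$ be a map with boundaries. Let $N$ be the map obtained by shrinking each boundary face, with its contour, to a vertex. The vertices, edges and faces of $N$ are called \emph{cells}. Degrees of faces always refer to $M$.

A \emph{region} is a non-empty set $A$ of cells whose union is open. We also view it as a part of $M$, which contains or avoids each closed boundary face. Its \emph{perimeter} $\lambda(A)$ is the number of edge sides of $M$ that lie in an internal face of $A$ and whose edge is not in $A$. Thus
\begin{equation}\label{eq:perimeter}
\lambda(A)=\sum_{f\in A\text{ internal face}}\deg f-2\,\#\{\text{internal edges in }A\}-\sum_{b\in A\text{ boundary face}}\deg b.
\end{equation}
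With $\lambda(\emptyset)=0$, it follows that
\begin{equation}\label{eq:modular}
\lambda(A\cup B)+\lambda(A\cap B)=\lambda(A)+\lambda(B).
\end{equation}

Let $f_0$ be a marked boundary face. The \emph{internal girth} is the least perimeter of a region avoiding $f_0$. This agrees with~\cite{BF}, where one minimizes the contour length of a non-empty set $S\not\ni f_0$ of faces that contains every face touching one of its boundary faces. Indeed, adding to $S$ the edges and vertices incident only to faces of $S$ gives a region with that perimeter. Conversely, the faces of a region form such a set, whose contour length is at most the perimeter.

A \emph{disc} is a connected region whose complement is non-empty and connected. Let $A$ be a region avoiding $f_0$. Take a component of $A$, and add to it all the components of its complement except the one containing $f_0$. This \emph{filling} produces a disc of perimeter at most $\lambda(A)$.

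The map $M$ is \emph{annular} if an internal face $f_1$ is marked as well. A region is then \emph{separating} if it contains $f_1$ and avoids $f_0$. The \emph{separating girth} is the least perimeter of such a region. By filling, both girth parameters are attained by discs.

\subsection{The master bijection}
For a half-edge $h$, let $v(h)$ be its vertex, $e(h)$ its edge, $\bar h$ the other half of $e(h)$, and $f(h)$ the face on the right when one leaves $v(h)$ along $h$. A \emph{biorientation} gives each half-edge a weight $\wt(h)\in\mathbb Z$. We call $h$ \emph{ingoing} if $\wt(h)>0$; the edge $e(h)$ may then be traversed toward $v(h)$. This defines directed paths and directed simple cycles. We always require boundary edges to have weights $(0,1)$, and to be directed with their boundary face on the right.

The weight of an edge is $\wt(h)+\wt(\bar h)$. The weight of an internal vertex, or of a boundary, is the total weight of the ingoing internal half-edges incident to it. The weight of an internal face $f$ is the total weight of the non-ingoing half-edges $h$ with $f(h)=f$.

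For $s\geq1$, we consider two sets of bioriented maps with boundaries. In both, the outer face has degree $s$, and every vertex can be reached from every outer vertex by a directed path.
\begin{itemize}
\item In $\cO_s$, the outer face is internal, every $h$ such that $f(h)$ is the outer face is ingoing, and no directed cycle is counterclockwise.
\item In $\cO_{-s}$, the outer face is a boundary face, no internal half-edge at an outer vertex is ingoing, and the outer boundary is the only counterclockwise directed cycle.
\end{itemize}

A \emph{mobile} is a plane tree with black and white vertices, not necessarily properly colored. It may have dangling half-edges, called \emph{buds} at black vertices and \emph{legs} at white vertices. The other half-edges carry integer weights, positive at white vertices and non-positive at black vertices. The weight of a vertex or edge is the total weight of its half-edges. Buds count in the degree of a black vertex. The \emph{excess} is the number of half-edges at white vertices, legs included, minus the number of buds.

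\begin{theo}[{\cite[Theorem 2.2]{BF}}]\label{thm:master}
For every integer $s\neq0$, there is a bijection $\widehat\Phi$ from $\cO_s$ to the mobiles of excess $s$. It induces the following correspondences, all of which preserve weights. Internal edges become edges. Internal vertices become white vertices without legs. Inner boundary faces of degree $k$ become white vertices with $k$ legs. Inner internal faces of degree $i$ become black vertices of degree $i$.
\end{theo}

Marking a corner in an inner face amounts to marking a leg of the corresponding white vertex, or a corner of the corresponding black vertex.

\section{Bijections for arbitrary face degrees}\label{sec:bij}
Fix $d\geq1$. For $s\geq d$, let $\cA_s^{a,p}$ be the set of annular maps with $\deg f_0=a$, $\deg f_1=p$, internal girth at least $d$ and separating girth $s$. Every annular map of internal girth at least $d$ lies in exactly one of these sets, and $s\leq\min(a,p)$. A map in $\cA_s^{a,s}$ is \emph{reduced} if $\{f_1\}$ is its only separating disc of perimeter $s$.

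\subsection{Canonical orientations and mobiles}
A \emph{$(d,s)$-orientation} of an annular map is a biorientation in which
\begin{itemize}
\item internal edges have weight $d-2$, and internal vertices have weight $d$;
\item each internal face $f\neq f_1$ has weight $d-\deg f$, while $f_1$ has weight $s-\deg f_1$;
\item each boundary face $b\neq f_0$ has weight $d+\deg b$, while $f_0$ has weight $\deg f_0-s$.
\end{itemize}
For $s=d$ these are the conditions of \cite[Section~6]{BF}, except that half-edge weights are not confined to $[-2,d]$. This freedom is needed. For $d=2$, join two boundaries of length $2$ by one edge: the weights on this edge must be $(-4,4)$.

\begin{prop}\label{prop:orient}
Let $s\geq d$, and let $M$ be an annular map with $\deg f_0=a$ and $\deg f_1=p$.
\begin{itemize}
\item[$(-)$] Suppose that $a=s$, and take $f_0$ as the outer face. Then $M$ has a $(d,s)$-orientation in $\cO_{-s}$ if and only if $M\in\cA_s^{s,p}$.
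\item[$(+)$] Suppose that $p=s$, and take $f_1$ as the outer face. Then $M$ has a $(d,s)$-orientation in $\cO_s$ if and only if $M\in\cA_s^{a,s}$ and $M$ is reduced.
\end{itemize}
In both cases this orientation is unique.
\end{prop}

We postpone the proof to Section~\ref{sec:proofs}. A \emph{$d$-mobile} is a mobile in which edges have weight $d-2$, black vertices of degree $i$ have weight $d-i$, and white vertices with $k$ legs have weight $d+k$. Let $\mathcal U_s^p$ be the set of mobiles obeying these rules except at one marked black vertex, which has degree $p$ and weight $s-p$. Let $\mathcal V_s^a$ be the set of mobiles obeying them except at one marked white vertex, which has $a$ legs and weight $a-s$.

\begin{theo}\label{thm:bij}
The mapping $\widehat\Phi$ gives bijections between
\begin{enumerate}
\item the maps of internal girth $d$ whose marked boundary has length $d$, and the $d$-mobiles;
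\item the set $\cA_s^{s,p}$ and the set $\mathcal U_s^p$;
\item the reduced maps of $\cA_s^{a,s}$ and the set $\mathcal V_s^a$.
\end{enumerate}
Face degrees, boundary lengths and internal vertices are read on the mobile as in Theorem~\ref{thm:master}.
\end{theo}

\begin{proof}
Take a $d$-mobile with $n$ edges, $L$ legs, $B$ buds and $h_\bullet$ weighted half-edges at black vertices. Summing the weights over vertices and over edges gives $d(n+1)+L-B-h_\bullet=(d-2)n$. Hence the excess $2n-h_\bullet+L-B$ equals $-d$. The same count gives excess $-s$ in $\mathcal U_s^p$ and $s$ in $\mathcal V_s^a$. Now (2) and (3) follow from Theorem~\ref{thm:master} and Proposition~\ref{prop:orient}. For (1), take $s=d$ and any internal face as $f_1$; the weights do not depend on this choice.
\end{proof}

\subsection{Cutting annular maps}
Let $M\in\cA_s^{a,p}$. If $A$ and $B$ are separating discs of perimeter $s$, then $\lambda(A\cap B)\geq s$, so $\lambda(A\cup B)\leq s$ by \eqref{eq:modular}. Filling $A\cup B$ gives a separating disc of perimeter $s$ containing both. Hence there is a largest separating disc $A$ of perimeter $s$.

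Let $M_1$ be the part of $M$ inside $A$, surrounded by a new marked boundary made of the $s$ sides of $A$. Let $M_2$ be the map obtained from $M$ by replacing $A$ with a marked internal face.

\begin{lem}\label{lem:cut}
We have $M_1\in\cA_s^{s,p}$, and $M_2$ is a reduced map of $\cA_s^{a,s}$. Conversely, gluing any such $M_1$ into the marked face of any such $M_2$ gives a map of $\cA_s^{a,p}$, whose largest separating disc of perimeter $s$ is the glued disc.
\end{lem}

\begin{proof}
The regions of $M_1$ avoiding its marked boundary are the regions of $M$ contained in $A$. The regions of $M_2$ are the regions of $M$ that contain or avoid $A$. Perimeters agree in both cases, which proves the first claim.

Conversely, let $A$ be the glued disc and let $B$ be a region avoiding $f_0$. If $B\cap A=\emptyset$, then $B$ is a region of $M_2$, so $\lambda(B)\geq d$. Otherwise $A\cup B$ is a separating region of $M_2$, so $\lambda(A\cup B)\geq s=\lambda(A)$. By \eqref{eq:modular}, $\lambda(B)\geq\lambda(A\cap B)$. As $A\cap B$ is a region of $M_1$, this is at least $d$, and at least $s$ if $f_1\in B$. Finally, $A$ is the largest disc because $M_2$ is reduced.
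\end{proof}

\section{Counting with internal girth}\label{sec:count}
A prime denotes $\partial/\partial u$. We write $[\,\cdot\,]_{\geq m}$ and $[\,\cdot\,]_{<m}$ for the parts of a series with exponents of $u$ in the given range. We shall often use $[u^{-1}]\varphi(Y)Y'=[y^{-1}]\varphi(y)$.

\subsection{Annular maps}
\begin{prop}\label{prop:annular}
Mark a corner in each of $f_0$ and $f_1$, and give these two faces no weight. The generating function of $\cA_s^{a,p}$ is then $s\cdot[u^s]X^p\cdot[u^{-s}]Y^{-a}$.
\end{prop}

\begin{proof}
A \emph{planted} mobile obeys the rules for $d$-mobiles but has one additional dangling weighted half-edge, its root. Let $W_j$ count those with root weight $d-2-j$, which can be attached to a half-edge of weight $j$. Define $X$ and $Y$ by \eqref{eq:XY}, and let $u$ record weights. Then $X/u$ counts what can occupy one position around a black vertex, and $u/Y$ counts sequences of subtrees at a white vertex.

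If $j\geq d-2$, the root vertex is black. If its degree is $i$, its other $i-1$ positions have total weight $j+2-i$, which gives the term $x_i[u^{j+1}]X^{i-1}$. If $j<d-2$, the root vertex is white. If it has $k$ legs, it carries $k+1$ sequences of total weight $k+2+j$, which gives $z_k[u^{j+1}]Y^{-k-1}$. So the $W_j$ satisfy \eqref{eq:W}.

In the same way, $\mathcal U_s^p$ rooted at a corner of its marked vertex is counted by $U=[u^s]X^p$, and $\mathcal V_s^a$ rooted at a leg of its marked vertex is counted by $V=[u^{-s}]Y^{-a}$. By Lemma~\ref{lem:cut}, a doubly rooted map with a marked side of its largest disc amounts to a pair of doubly rooted maps $(M_1,M_2)$. By Theorem~\ref{thm:bij}, $s$ times the desired series is therefore $(sU)(sV)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:internal}}
Put $Z(y)=\sum_{k\geq0}z_ky^{-k-1}$ and $\Delta=X-Y-\sum_{i\geq d}x_iX^{i-1}$. System \eqref{eq:W} says exactly that
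\begin{equation}\label{eq:split}
[\Delta]_{\geq d-1}=0,\qquad [X-Y-Z(Y)]_{<d-1}=0.
\end{equation}
The second equation shows that \eqref{eq:main} holds with some series $\widetilde F_a$ in place of $F_a$.

Let $\partial=\partial/\partial x_p$ and $\Omega=Y'\partial X-X'\partial Y$. Differentiating this expansion of $X$, and then the definition of $\Delta$, we find
\[
\Omega=\sum_{a\geq d}\partial\widetilde F_a\,Y^{a-1}Y'
\qquad\text{and}\qquad
\Omega=X^{p-1}X'+X'\partial\Delta-\Delta'\partial X.
\]
The first expression has only exponents at least $d-1$. The last two terms of the second have only exponents at most $d-2$. Hence $\Omega=[X^{p-1}X']_{\geq d-1}$, and
\[
p\,\partial\widetilde F_a=p\,[u^{-1}]\,\Omega\,Y^{-a}=\sum_{s\geq d}s\,[u^s]X^p\,[u^{-s}]Y^{-a}.
\]
By Proposition~\ref{prop:annular}, this equals $p\,\partial F_a$, for every $p\geq d$.

When all the $x_i$ vanish, the solution of \eqref{eq:W} is $Y=u$, $X=u+Z(u)$, so $\widetilde F_a=0$. Also $F_a=0$ in this case, since a map with a boundary has an internal face. Thus $\widetilde F_a=F_a$.\qed

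\subsection{Maps rooted in an internal face}
\begin{prop}\label{prop:E}
Let $d=1$. Let $E_p$ count maps with any number of boundaries, rooted at a corner of an unweighted internal face of degree $p$. Then $E_p=\frac1{p+1}[u^{-1}]X^{p+1}Y'$.
\end{prop}

\begin{proof}
Call $\widetilde E_p$ the right-hand side. Let $\partial=\partial/\partial z_a$ with $a\geq1$, and define $\Omega$ as above. This time
\[\Omega=\Big(Y^{-a-1}+\sum_m\partial F_m\,Y^{m-1}\Big)Y'=X'\partial\Delta-\Delta'\partial X,\]
so $\Omega=[Y^{-a-1}Y']_{<0}$. Integrating by parts and using Proposition~\ref{prop:annular},
\[a\,\partial\widetilde E_p=a\,[u^{-1}]X^p\Omega=\sum_{s\geq1}s\,[u^s]X^p\,[u^{-s}]Y^{-a}=a\,\partial E_p.\]

It remains to treat the case where $z_a=0$ for all $a\geq1$. Set $E_0=z_0$ and $y=\sum_{p\geq0}E_p\zeta^{p+1}$. Cutting at the repeated vertices of the root face gives the classical relation $y/\zeta=z_0+y^2+\sum_aF_ay^a$. That is, $y=\zeta\,y\,\varphi(y)$, where $\varphi(Y)=X$ by \eqref{eq:main}. Lagrange inversion gives $E_p=\frac1{p+1}[y^{-1}]\varphi(y)^{p+1}=\widetilde E_p$.
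\end{proof}

\section{Maps of prescribed girth}\label{sec:girth}
A \emph{pinned map} is a map in which some corners are pinned, at most one at each vertex. Reading the corners around a face gives a word in the letters $1$ (pinned) and $0$ (not pinned). The \emph{type} of the face is this word up to rotation. We give weight $t=z_0$ to each vertex without a pin, and weight $c_\tau$ to each non-root face of type $\tau$.

For a non-empty word $w$, let $G_w^{(k)}$ count the rooted pinned maps of girth at least $k$ whose root face reads $w$. Trees are included, and we call their contribution $T_w$. Put $G_w=G_w^{(1)}$.

Faces of type $1^k$ are boundary faces, unless the map is a single edge. So if $c_{0^i}=x_i$, $c_{1^k}=z_k$, and all other $c_\tau$ vanish, then $G^{(d)}_{1^a}-\one_{a=2}$ counts the maps of girth at least $d$ with a rooted boundary of length~$a$.

\subsection{Removing short cycles}
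We take the root face as the outer face. A \emph{$k$-patch} is a rooted pinned map of girth $k$ whose outer face has no pin and is bounded by a $k$-cycle. Its word records which vertices of this cycle are pinned. Let $H_w$ count the $k$-patches with word $w$, with no weight on outer vertices. This series depends only on the type of $w$.

\begin{lem}\label{lem:subst}
Let $k\geq1$, and let $\sigma,\tau,w$ have length $k$.
\begin{enumerate}
\item The $H_\tau$ and the $G_w^{(k)}-T_w$ are $\mathbb Z[t]$-linear combinations of each other. The matrix $(\partial H_\tau/\partial c_\sigma)$ is the identity at the origin.
\item The equations $H_\tau=0$ have a unique solution $c_\tau=c_\tau^*$ in series without constant term in the remaining variables. This substitution turns $G_v^{(k)}$ into $G_v^{(k+1)}$, for every word $v$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A map counted by $G_w^{(k)}$ is a tree, or its outer face is bounded by a $k$-cycle. Hence $G_w^{(k)}-T_w$ is the sum of the $H_{w'}$, over the words $w'$ pinning only outer vertices not pinned by $w$, each multiplied by $t$ to the number of outer vertices left without a pin. This system is unitriangular for inclusion. The second claim holds because the only patch with a single inner face, of degree $k$, is the $k$-cycle.

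(2) Existence and uniqueness follow from (1). For the last claim we adapt \cite[Section~3]{BG}. For a set $S$ of inner faces, let $|\partial S|$ be the number of edges between $S$ and the other faces. This function is submodular. A map has girth at least $k$ if and only if $|\partial S|\geq k$ for all non-empty $S$, and equality then means that $S$ is the inside of a $k$-cycle. By submodularity, if the insides of two $k$-cycles share a face, their union is the inside of a $k$-cycle. So the maximal $k$-cycles have disjoint insides.

Empty each maximal $k$-cycle, and move the pins of its vertices that were inside it to the corners of the new face. We obtain a \emph{core}: a pinned map of girth at least $k$ in which every $k$-cycle bounds an inner face.

Conversely, glue into each inner face of degree $k$ of a core a patch with the same word, one at a time. If $S_0$ is the set of faces of the new patch and $S$ meets $S_0$, then
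\[|\partial S|\geq|\partial(S\cap S_0)|+|\partial(S\cup S_0)|-k\geq k.\]
So the girth stays at least $k$. A maximal $k$-cycle of the result encloses every patch of which it encloses a face. It is therefore a cycle of the core, and bounds one of its faces.

Thus $G_v^{(k)}$ is the series of cores in which each $c_\tau$ with $|\tau|=k$ is replaced by $H_\tau$. Setting $H_\tau=0$ keeps the cores without inner faces of degree $k$. These are the maps of girth at least $k+1$.
\end{proof}

Applying the lemma for $k=1,\ldots,d-1$ gives the following result.

\begin{prop}\label{prop:subst}
The equations $G_w=T_w$, for $|w|<d$, have a unique solution $(c_\tau^*)_{|\tau|<d}$ in series without constant term in the remaining variables. This substitution turns $G_v$ into $G_v^{(d)}$, for every word $v$.
\end{prop}

\subsection{Proof of Theorem~\ref{thm:girth}}
Let $\mathbf p$ be the point where $c_{0^i}=x_i$ for $d\leq i\leq D$, the other $c_\tau$ with $|\tau|\geq d$ vanish, and $c_\tau=c_\tau^*$ for $|\tau|<d$. We prove by induction on $k\leq d$ that
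\begin{equation}\label{eq:claim}
\text{every partial derivative of every $G_w^{(k)}$ in the $c_\tau$, of any order, takes a value in $K$ at $\mathbf p$.}
\end{equation}
This suffices. Indeed, the series in the theorem is $\prod_{i\geq2}(a_i\,\partial/\partial c_{1^{a_i}})\,(G^{(d)}_{1^{a_1}}-\one_{a_1=2})$ evaluated at $\mathbf p$.

\smallskip\noindent\emph{Step 1: the point $\mathbf p$.}
If no face has a pin, then $H_\tau=0$ for every $\tau$ containing a $1$. By the uniqueness in Lemma~\ref{lem:subst}, the only coordinates $c_\tau^*$ of $\mathbf p$ that can be non-zero are the $\xi_i:=c^*_{0^i}$. Write $F_a^{(1)}$ for the series $F_a$ of the case $d=1$. The equations $G_{1^a}=T_{1^a}$ read
\[F_a^{(1)}(\xi_1,\ldots,\xi_{d-1},x_d,\ldots,x_D)=0\qquad(a<d).\]
They determine $\xi$, because the linear part of $F_a^{(1)}$ is $x_a$.

Let $X,Y$ be the solution of \eqref{eq:W} that defines $K$. Note that $W_{-2}=z_0$, and $W_j=0$ for $j<-2$ and for $j>D-2$. Since $[\Delta]_{\geq d-1}=0$, triangular elimination gives $\xi_i'\in K$, without constant term, such that $[\Delta-\sum_{i<d}\xi_i'X^{i-1}]_{\geq0}=0$. Then $(X,Y)$ also solves \eqref{eq:split} for $d=1$, with face weights $(\xi',x)$. Comparing the two instances of \eqref{eq:main} gives $F_a^{(1)}(\xi',x)=0$ for $a<d$. Hence $\xi=\xi'$.

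So the $\xi_i$ lie in $K$, and so do the values at $\mathbf p$ of the series $W_j$ of the case $d=1$. Their derivatives with respect to finitely many face weights are found by differentiating a finite polynomial system whose Jacobian determinant has constant term $1$. These derivatives lie in $K$ too. By Proposition~\ref{prop:E}, all derivatives of $G_{0^p}$ in the $c_{0^i}$ take values in $K$ at $\mathbf p$.

\smallskip\noindent\emph{Step 2: the case $k=1$.}
Let $G_{w_1,\ldots,w_n}$ count, at $\mathbf p$, the pinned maps with $n$ numbered, rooted and unweighted faces reading $w_1,\ldots,w_n$. Up to a positive integer factor, this is the derivative of $G_{w_1}$ in $c_{w_2},\ldots,c_{w_n}$. For a word $\alpha$ and a list of words $\mathbf w$, we claim that
\begin{equation}\label{eq:unpin}
G_{0\alpha,\mathbf w}=t\,G_{1\alpha,\mathbf w}
+\sum_{\alpha=\beta1\gamma}\ \sum_{\mathbf w=\mathbf w'\sqcup\mathbf w''}G_{1\beta,\mathbf w'}\,G_{1\gamma,\mathbf w''}
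+\sum_j\sum_{w_j=\beta1\gamma}G_{1\alpha1\gamma\beta,\,\mathbf w\setminus w_j}.
\end{equation}
Consider the vertex of the first root corner. If it has no pin, pin that corner; this gives the first term. Otherwise, split the vertex along a line joining the root corner to the pinned corner, and pin the two resulting corners. (Vertex splitting is used similarly in~\cite{BCDG}.) If the two corners were in the same face, the map falls into two maps. If not, two marked faces merge. Both operations are reversible, which proves \eqref{eq:unpin}.

Compared with $G_{1\alpha,\mathbf w}$, every other series in \eqref{eq:unpin} has fewer pins, or as many pins and fewer words. By induction and Step~1, all the $G_{w_1,\ldots,w_n}$ lie in $K$.

\smallskip\noindent\emph{Step 3: from $k$ to $k+1$.}
By \eqref{eq:claim} and Lemma~\ref{lem:subst}(1), all derivatives of the $H_\tau$ with $|\tau|=k$ take values in $K$ at $\mathbf p$. The matrix $(\partial H_\tau/\partial c_\sigma)$ is invertible there, since its constant term is the identity. Implicit differentiation of $H_\tau=0$ shows that the derivatives of the $c_\tau^*$ take values in $K$. The chain rule and Lemma~\ref{lem:subst}(2) give \eqref{eq:claim} for $k+1$.

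Each derivative is obtained by finitely many operations in $K$. Finally, $K$ is a finite extension of $\mathbb Q(z_0,x_d,\ldots,x_D)$, because \eqref{eq:W} is here a finite polynomial system with invertible Jacobian matrix.\qed

\section{Loopless maps and simple maps}\label{sec:simple}
For $d\leq3$, Proposition~\ref{prop:subst} introduces only one type other than $0^i$ and $1^k$, namely $01$. In this section we set $c_{0^i}=x_i$, $c_{1^k}=z_k$, $c_{01}=\eps$, and all other $c_\tau=0$. The maps of girth at least $3$ with a rooted boundary of length $a$ are then counted by $G_{1^a}$, where $x_1,z_1,x_2,z_2,\eps$ are determined by
\begin{equation}\label{eq:five}
G_0=G_1=0,\qquad G_{00}=t^2,\qquad G_{01}=t,\qquad G_{11}=1.
\end{equation}
For girth at least $2$, set $\eps=0$, determine $x_1,z_1$ by the first two equations, and subtract $\one_{a=2}$.

\subsection{Solution of the model}
Let $\delta(y)=y\sqrt{1-4\eps/y^2}$ and $\eta(y)=(y+\delta)/2$, expanded in powers of $\eps$. Thus $y=\eta+\eps/\eta$, $\delta=\eta-\eps/\eta$ and $d\eta/dy=\eta/\delta$.

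\begin{prop}\label{prop:arrows}
There are $X,Y$ of the form \eqref{eq:XY}, with $W_j$ series without constant term in $x,z,\eps$, such that
\begin{equation}\label{eq:system}
\Big[X-Y-\sum_{i\geq1}x_iX^{i-1}\Big]_{\geq0}=0,\qquad
\Big[\delta(Y)X-\sum_{k\geq1}z_k\eta(Y)^{-k}\Big]_{<0}=0,\qquad
[u^{-1}]XY'=t,
\end{equation}
and
\begin{equation}\label{eq:values}
\begin{gathered}
G_{1^a}=[u^{-1}]X\eta(Y)^{-a}Y',\qquad G_{0^p}=\tfrac1{p+1}[u^{-1}]X^{p+1}Y',\\
G_{00}=t^2+\sum_{i\geq1}x_iG_{0^i}+\sum_{k\geq1}z_kG_{1^k}+2\eps\,G_{01}.
\end{gathered}
\end{equation}
\end{prop}

\begin{proof}
The last identity is obtained by deleting the root edge. For the others we use a decomposition in the spirit of the gasket decomposition of loop models~\cite{BBG}.

View a face of type $01$ as a thick \emph{arrow} going from its pinned corner to its other corner. Arrows and faces of type $1^k$, joined through their common vertices, form \emph{clusters}. A vertex is the origin of at most one arrow, and of none if it lies on a face of type $1^k$. So a cluster consists of trees of arrows directed toward
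\[\text{(i) a vertex without a pin,}\qquad\text{(ii) a face of type $1^k$,}\qquad\text{or (iii) a directed cycle of arrows.}\]
It has one contour in cases (i) and (ii), and two in case (iii).

Remove the faces of the clusters, and split each of their vertices at the removed corners. Every contour becomes a face whose corners lie at distinct vertices, shared with no other contour. So the map falls into \emph{pieces}, each of which is a map with boundaries or a single edge. By planarity, clusters and pieces are arranged in a tree, and every such arrangement can be glued back.

Let $\hat z_0=t$. For $m\geq1$, let $\hat z_m$ count the clusters with a rooted contour of length $m$, together with everything attached to their other contour, if there is one. Let $X,Y,F_m,E_p$ be the series of the case $d=1$, evaluated at $(x,\hat z)$, and put
\[\widehat Z(y)=\sum_{m\geq0}\hat z_my^{-m-1},\qquad R(y)=y+\sum_{m\geq1}F_my^{m-1}.\]
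Theorem~\ref{thm:internal} gives $X=\widehat Z(Y)+R(Y)$. This yields the first and third equations of \eqref{eq:system}. Moreover $G_{0^p}=E_p$, which is given by Proposition~\ref{prop:E}.

Give weight $1/y$ to each side along a contour. One side followed by a plane tree of arrows is then counted by $1/\eta$. Decomposing at the cluster of the root face gives
\[g_a:=G_{1^a}=[y^{-1}]\eta^{-a}R(y).\]
This is the formula in \eqref{eq:values}, since $\eta^{-a}\widehat Z$ has no residue.

We now compute $\widehat Z$. The term $\hat z_0/y$ and the clusters (i) contribute $t\sum_n\binom{2n}n\eps^ny^{-2n-1}=t/\delta$. The clusters (ii) contribute $-\frac{d}{dy}\sum_kz_k\eta^{-k}/k=\sum_kz_k\eta^{-k}/\delta$. A cycle of $k$ arrows has two possible directions, and its far side is counted by $g_k$. It therefore acts as a face of type $1^k$ with weight $2\eps^kg_k$. Hence
\[\delta\widehat Z=t+\sum_{k\geq1}(z_k+2\eps^kg_k)\,\eta^{-k}.\]
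Next, each $\delta y^m$ with $m\geq0$ is a combination of the $\eta^k-(\eps/\eta)^k$ with $k\geq1$. Since $dy=\delta\,d\eta/\eta$, the coefficient of $\eta^k$ in $\delta R$ is $g_k$. Thus $\delta R=\sum_kg_k(\eta^k-(\eps/\eta)^k)$. Adding the two identities at $y=Y$, we get
\[\delta X-\sum_{k\geq1}z_k\eta^{-k}=t+\sum_{k\geq1}g_k\big(\eta^k+(\eps/\eta)^k\big).\]
Each $\eta^k+(\eps/\eta)^k$ is a polynomial in $Y$, so the right-hand side has no negative power of $u$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:simple}}
Algebraic power series are stable under composition, and satisfy Hensel's lemma and the implicit function theorem. By Lemma~\ref{lem:subst}, it is therefore enough to show that the series in \eqref{eq:values} are algebraic when $x_i=z_i=0$ for $i>D$.

The first equation of \eqref{eq:system} gives $W_j=0$ for $j>D-2$, so $Y$ is a polynomial in $u$. For now, treat $\mathbf W=(W_{-2},\ldots,W_{D-2})$ as independent variables. By Hensel's lemma, $Y^2-4\eps=PQ$, where $P$ and $Q$ are polynomials in $u$ with algebraic coefficients, $P$ is monic of degree $2$, and $(P,Q)=(u^2,1)$ at the origin. Then $\delta(Y)=\sqrt P\sqrt Q$. The series $\sqrt P=u+\cdots$ has only exponents at most $1$, and $Q^{\pm1/2}$ have only non-negative exponents. So the second equation of \eqref{eq:system} is equivalent to
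\begin{equation}\label{eq:lower}
[\sqrt P\,X]_{<0}=\Big[Q^{-1/2}\sum_kz_k\eta(Y)^{-k}\Big]_{<0}.
\end{equation}
This determines $W_{-3},W_{-4},\ldots$ in turn, as power series in $(\mathbf W,\eps,z)$ without constant term.

Since $1/\eta=(y-\delta)/(2\eps)$, we can write $\eta^{-k}=C_k(y)+\delta B_k(y)$ with $B_k,C_k\in\mathbb Q[\eps^{\pm1}][y]$. Put $B=\sum_kz_kB_k$. The right-hand side of \eqref{eq:lower} equals $[\sqrt P\,B(Y)]_{<0}$. Hence $W_{-3},W_{-4},\ldots$ are algebraic, and
\[X=B(Y)+\Pi/\sqrt P\]
for a polynomial $\Pi$ in $u$ with algebraic coefficients.

The two remaining equations of \eqref{eq:system} read
\[W_{-2}=t+\sum_{j=1}^{D-2}(j+1)W_jW_{-j-2},\qquad W_j=[u^{j+1}]\sum_{i=1}^Dx_iX^{i-1}\quad(-1\leq j\leq D-2).\]
The right-hand sides are algebraic series whose derivatives in $\mathbf W$ vanish at the origin. So \eqref{eq:system} has a unique solution, and every $W_j$ is algebraic.

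Each $G_{0^p}$ is a polynomial in finitely many $W_j$, hence is algebraic. Next,
\[G_{1^a}=[u^{-1}]\big(B(Y)+\Pi/\sqrt P\big)\big(C_a(Y)+\sqrt P\sqrt Q\,B_a(Y)\big)Y'.\]
Two of the four products have no negative power of $u$. The residue of $\Pi\,C_a(Y)Y'/\sqrt P$ is a polynomial in algebraic quantities. The last product contributes $[y^{-1}]\delta(y)B(y)B_a(y)$, which lies in $\mathbb Q[\eps^{\pm1},z]$. So $G_{1^a}$ is algebraic, and then so is $G_{01}$ by \eqref{eq:values}.\qed

\section{Construction of the canonical orientations}\label{sec:proofs}
We prove Proposition~\ref{prop:orient}. If the shrunk map $N$ has no edge, then $M$ is a cycle and the result is clear. From now on $N$ has an edge, and half-edges and corners are those of $N$.

\subsection{Flows}
Let $\Gamma$ be the plane digraph with one node per cell and, for each half-edge $h$, two arcs $f(h)\to e(h)$ and $e(h)\to v(h)$. The regions are the non-empty sets of nodes that no arc enters. The faces of $\Gamma$ correspond to the corners of $N$. We identify $h$ with the corner on its right.

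In the dual digraph $\Gamma^*$, every corner $h$ has two outgoing arcs and two incoming arcs. The incoming arcs are:
\begin{itemize}
\item the \emph{vertex arc}, dual to $e(h)\to v(h)$, which crosses $h$ from the adjacent corner at $v(h)$ in the face $f(\bar h)$;
\item the \emph{face arc}, dual to $f(h)\to e(h)$, which runs along $e(h)$ inside $f(h)$ from the adjacent corner at $v(\bar h)$.
\end{itemize}
In particular $\Gamma^*$ is strongly connected. By planar duality, its simple directed cycles correspond to the discs $A$: the cycle crosses exactly the arcs leaving $A$. It passes through every corner whose face is in $A$ and whose vertex is not.

Give each edge the \emph{supply} $\sigma=d-2$. Give each vertex and face the opposite of its prescribed weight as supply. For a region $A$, let $\chi(A)$ be its number of vertices and faces minus its number of edges. By \eqref{eq:perimeter}, its total supply is
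\begin{equation}\label{eq:supply}
\sigma(A)=\lambda(A)-d\,\chi(A)-(s-d)\one_{f_1\in A}+(s+d)\one_{f_0\in A}.
\end{equation}
The whole sphere has $\lambda=0$ and $\chi=2$, so its supply is $0$. Hence there exists a \emph{flow}, that is, an integer function on the arcs of $\Gamma$ with net outflow $\sigma$ at each node.

We regard a flow as a length function on $\Gamma^*$. The cycle of a disc $A$ has length $\sigma(A)$, whatever the flow. Discs have $\chi=1$, so \eqref{eq:supply} gives the following.
\begin{itemize}
\item[(F1)] The cycle of a disc containing $f_0$ has positive length.
\item[(F2)] There is no cycle of negative length if and only if the internal girth is at least $d$ and the separating girth is at least $s$. Since $a=s$ or $p=s$, this means that $M\in\cA_s^{a,p}$.
\end{itemize}
Finally, give the vertex arc into $h$ the length $\max(\wt(h),0)$, and the face arc into $h$ the length $\max(-\wt(h),0)$. This identifies the $(d,s)$-orientations with the non-negative flows in which every corner has an incoming arc of length $0$.

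\subsection{Selected arcs}
The \emph{root cell} $\rho$ is the vertex $f_0$ of $N$ in case $(-)$, and the face $f_1$ in case $(+)$. Its corners are the \emph{root corners}. They form a directed cycle of $\Gamma^*$ of length $0$, the \emph{root cycle}.

Given a $(d,s)$-orientation, \emph{select} the face arc into $h$ if $h$ is ingoing, and the vertex arc into $h$ otherwise. Selected arcs have length $0$, and distinct selected cycles are disjoint. The orientation is \emph{good} if the root cycle is selected and no other cycle is. In that case every corner can be reached from the root cycle along selected arcs.

A \emph{trap} is a non-empty set $S$ of faces of $N$, containing no root corner, such that every $h$ with $f(h)\in S$ and $f(\bar h)\notin S$ is ingoing. The arcs entering the set of corners of a trap are vertex arcs into ingoing half-edges. They have positive length, and are not selected.

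\begin{lem}\label{lem:trap}
Suppose that the root cycle is selected, and let $A$ be the disc of another selected cycle. If $\rho\notin A$, then the faces of $A$ form a trap. If $\rho\in A$, then some vertex cannot be reached from the outer vertices.
\end{lem}

\begin{proof}
The cycle of $A$ passes through no root corner. Suppose that $\rho\notin A$. Then no face of $A$ contains a root corner. If $f(h)\in A$ and $f(\bar h)\notin A$, then $e(h)\notin A$. So the face arc into $h$ is on the cycle, and $h$ is ingoing.

Suppose that $\rho\in A$. Then all outer vertices are in $A$. If $v(\bar h)\in A$ and $v(h)\notin A$, then $e(h)\in A$. So the vertex arc into $h$ is on the cycle, and $h$ is not ingoing. Hence no directed path leaves $A$, whose complement contains a vertex.
\end{proof}

\begin{lem}\label{lem:good}
A $(d,s)$-orientation is good if and only if it belongs to $\cO_{-s}$ in case $(-)$, or to $\cO_s$ in case $(+)$.
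\end{lem}

\begin{proof}
The root cycle is selected exactly when the condition on half-edges in the definition of $\cO_{\pm s}$ holds. Assume that it does. The outer vertices can then be reached from one another. As boundaries are directed cycles, reachability is the same in $M$ and in $N$.

We claim that $M$ has a forbidden counterclockwise cycle if and only if there is a trap. Given such a cycle, the internal faces inside it form a trap. (In case $(-)$ the cycle avoids the outer vertices, since no internal edge is directed toward them.) Conversely, every edge of $M$ on the contour of a trap $S$ can be traversed with $S$ on its left, boundary edges included. These edges split into directed cycles whose total winding number around a face of $S$ is $1$. One of these cycles is counterclockwise, and in case $(-)$ it is not the outer boundary.

If the orientation is good, there is no trap, because no selected arc enters a trap. Moreover, a selected path follows a directed path of $N$, so every vertex can be reached. The converse follows from Lemma~\ref{lem:trap}.
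\end{proof}

\subsection{Proof of Proposition~\ref{prop:orient}}
Fix a root corner $h_0$.

\smallskip\noindent\emph{Necessity.}
An orientation is a non-negative flow, so $M\in\cA_s^{a,p}$ by (F2). In case $(+)$, let $A$ be a separating disc of perimeter $s$. Then $\sigma(A)=0$, so no ingoing $h$ has $e(h)\in A$ and $v(h)\notin A$. The vertex $f_0\notin A$ can be reached from every outer vertex, so no outer vertex is in $A$. Every $h$ with $f(h)=f_1$ is ingoing, so no outer edge is in $A$ either. As $A$ is connected, $A=\{f_1\}$. Thus $M$ is reduced.

\smallskip\noindent\emph{Uniqueness.}
Two flows $\ell,\ell'$ differ by a potential: $\ell'(g\to h)=\ell(g\to h)+\phi(g)-\phi(h)$ for some function $\phi$ on the corners. Suppose that both are good orientations. Since $\ell'\geq0$, the function $\phi$ does not increase along the arcs selected by $\ell$. Hence $\phi\leq\phi(h_0)$ everywhere. By symmetry $\phi\geq\phi(h_0)$, so $\ell=\ell'$.

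\smallskip\noindent\emph{Existence.}
Suppose that $M\in\cA_s^{a,p}$, and in case $(+)$ that $M$ is reduced. Take any flow. By (F2), the distance $\phi(h)$ from $h_0$ to $h$ in $\Gamma^*$ is well defined. Adding $\phi(g)-\phi(h)$ to the length of each arc $g\to h$ gives a non-negative flow, in which every corner is reached from $h_0$ by arcs of length $0$. The arcs of the root cycle have length $0$ too. So every corner has an incoming arc of length $0$, and the flow is a $(d,s)$-orientation.

We check that the root cycle is selected. In case $(-)$ its arcs are vertex arcs of length $0$, so this holds. In case $(+)$, suppose that a root corner $h$ is not ingoing. The vertex arc into $h$ has length $0$, and its origin can be reached from $h$ by arcs of length $0$. So this arc lies on a simple cycle of length $0$. The disc of this cycle contains $e(h)$, hence $f_1$, and it avoids $f_0$ by (F1). By \eqref{eq:supply} its perimeter is $s$. This is impossible, since $M$ is reduced.

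Finally, suppose that another cycle is selected, and let $A$ be its disc. This cycle has length $0$, so $f_0\notin A$ by (F1). In case $(+)$ we also have $f_1\notin A$: otherwise $A=\{f_1\}$ because $M$ is reduced, and the cycle would be the root cycle. Thus $\rho\notin A$, and the faces of $A$ form a trap by Lemma~\ref{lem:trap}. But no arc of length $0$ enters a trap, whereas every corner is reached from $h_0$ by such arcs. This contradiction shows that the orientation is good, and Lemma~\ref{lem:good} completes the proof.\qed

\section{Concluding remarks}\label{sec:conclusion}
For the internal girth, the bijections now cover all face degrees and all boundary lengths. For the usual girth, Theorem~\ref{thm:girth} gives the series of every class with prescribed boundaries and bounded degrees. Its proof uses cancellations, and a bijective proof is still missing.

Proposition~\ref{prop:subst} determines the sum over all numbers of boundaries for every $d$, but we have solved its equations only for $d\leq3$. This includes bipartite maps of girth at least $4$, which are the simple maps with all degrees even. For $d\geq4$, faces of type $001$ appear, and a cluster may then contain arbitrarily many cycles. Whether the resulting series is algebraic remains open.

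\end{document}
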